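\documentclass[11pt,a4paper]{article}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{problem}[thm]{Problem}

\begin{document}

\title{On the leading constant in ordered Ramsey numbers\\ of nested matchings versus triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $NM^<_n$ be the ordered matching formed by $n$ pairwise nested edges. The \emph{ordered Ramsey number} $r_<(NM^<_n,K^<_3)$ is the least $N$ for which no red-blue coloring of the edges of $K^<_N$ avoids both a red $NM^<_n$ and a blue triangle. Balko and Poljak proved that this number lies between $4n+1$ and $(3+\sqrt5)n+1$ for $n\ge 6$.

We improve the leading constant in both estimates. We show that $r_<(NM^<_n,K^<_3)/n$ converges and that its limit lies between $5-\sqrt2/4>4.646$ and $26/5$. As a corollary, for every large $k$ there are $k$-queue graphs with chromatic number greater than $2.32k$, where the previous bound was $2k+2$.

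The lower bound comes from binary words in which, up to a small error, no factor has a palindromic subsequence longer than its longest constant subsequence.
\end{abstract}

\section{Introduction}

Ramsey's theorem guarantees a monochromatic copy of any given graph in every two-colored complete graph that is large enough. In this paper, the copy must also respect a prescribed order of the vertices.

An \emph{ordered graph} $G^<$ is a graph with a linear order on its vertex set, and a \emph{copy} of $G^<$ in another ordered graph is the image of an order-preserving embedding. We write $K^<_N$ for the complete ordered graph on $N$ vertices. The \emph{ordered Ramsey number} $r_<(G^<,H^<)$ is the least $N$ for which each red-blue coloring of the edges of $K^<_N$ has a red copy of $G^<$ or a blue copy of $H^<$. The systematic study of these numbers began with the papers of Balko, Cibulka, Kr\'al, and Kyn\v{c}l~\cite{bckk} and of Conlon, Fox, Lee, and Sudakov~\cite{cfls}; see~\cite{survey} for a survey.

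Already the case of a matching versus a triangle is difficult. Conlon, Fox, Lee, and Sudakov~\cite{cfls} showed that these numbers can be superlinear, and they asked for an upper bound that is polynomially smaller than quadratic. Rohatgi~\cite{rohatgi} obtained an almost linear bound for matchings without crossing edges. His argument starts from the \emph{nested matching} $NM^<_n$, which has vertices $1,\dots,2n$ and edges $\{i,2n+1-i\}$ for $i=1,\dots,n$. Throughout the paper, we abbreviate
\[r_n=r_<(NM^<_n,K^<_3).\]
Rohatgi proved $4n-1\le r_n\le 6n$ and conjectured that $r_n=4n-1$. Balko and Poljak~\cite{bp} refuted the conjecture and lowered the upper bound.

\begin{thm}[\cite{bp}]
\label{thm:bp}
For every $n\ge 6$, we have $4n+1\le r_n\le(3+\sqrt5)n+1$.
\end{thm}

To our knowledge, these are the best estimates so far. They leave open the possibility that Rohatgi's conjecture is asymptotically correct, that is, $r_n=(4+o(1))n$.

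Nested matchings also appear in the theory of graph layouts. By a result of Heath and Rosenberg~\cite{hr}, a graph is a \emph{$k$-queue graph} exactly when it has a vertex ordering with no copy of $NM^<_{k+1}$. Dujmovi\'c and Wood~\cite{dw} raised the following question.

\begin{problem}[\cite{dw}]
\label{prob:dw}
Determine the largest chromatic number $\chi_k$ that a $k$-queue graph can have.
\end{problem}

They observed that $2k+1\le\chi_k\le 4k$, and Balko and Poljak~\cite{bp} raised the lower bound to $2k+2$ for $k\ge3$.

\section{Our results}

We show that $r_n/n$ has a limit and that this limit is considerably larger than $4$. We also improve the upper bound. The main tool is a construction of binary words with short palindromic subsequences. We do not determine the limit, and we discuss the remaining gap in Subsection~\ref{subsec:open}.

\subsection{Nested matchings versus triangles}
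\label{subsec:main}

First, a blow-up argument shows that the leading constant is well defined.

\begin{proposition}
\label{prop:limit}
The limit $c=\lim_{n\to\infty}r_n/n$ exists and
\[c=\sup_{n\ge1}\frac{r_n-1}{n-1/2}.\]
\end{proposition}

Together with the estimate $r_6\ge25$ from Theorem~\ref{thm:bp}, this already gives $c\ge48/11>4.36$. Our main result uses a different construction and goes further.

\begin{thm}
\label{thm:main}
We have $5-\sqrt2/4\le c\le 26/5$. Consequently,
\[\left(5-\frac{\sqrt2}{4}-o(1)\right)n\;\le\; r_<(NM^<_n,K^<_3)\;\le\;\frac{26n-8}{5},\]
where the upper bound holds for every $n\in\mathbb N$.
\end{thm}

Thus the range for the leading constant shrinks from $[4,5.237]$ to $[4.646,5.2]$. Most of the work goes into the lower bound. The upper bound follows the edge count from~\cite{bp}, with the maximum degree estimate for the blue graph replaced by a theorem of {\L}uczak, Polcyn, and Reiher~\cite{lpr}.

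The lower bound improves the leading constant in Problem~\ref{prob:dw}, and it extends to larger cliques.

\begin{cor}
\label{cor:queue}
We have
\[\chi_k\ge\left(\frac52-\frac{\sqrt2}{8}-o(1)\right)k,\]
so $\chi_k>2.32k$ for every large $k$. Moreover, for every fixed $s\ge2$ and $n\to\infty$,
\[r_<(NM^<_n,K^<_{s+1})\ge\left(2s+\Bigl(1-\frac{\sqrt2}{4}\Bigr)\Bigl\lfloor\frac s2\Bigr\rfloor-o(1)\right)n.\]
\end{cor}

\subsection{Palindromic subsequences of binary words}
\label{subsec:words}

A \emph{rainbow of size $t$} is a set of edges $\{x_1,y_1\},\dots,\{x_t,y_t\}$ with $x_1<\dots<x_t<y_t<\dots<y_1$, that is, a copy of $NM^<_t$. For $h\in\mathbb N$, let
\[Z_h=\left\{\pm\tfrac12,\pm\tfrac32,\dots,\pm\left(h-\tfrac12\right)\right\}.\]
A \emph{word} of length $2h$ is a map $w\colon Z_h\to\{0,1\}$. A \emph{$w$-rainbow} is a rainbow on $Z_h$ in which the two ends of each edge carry the same letter. Hence $w$-rainbows of size $t$ are the palindromic subsequences of $w$ of length $2t$.

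For $\mu\in[0,1)$ and real numbers $x\le y$, we set
\[g_\mu(x,y)=\frac{y-x}{4}+\frac{\mu}{4}\,\bigl||y|-|x|\bigr|.\]
Note that $g_\mu(x,y)$ does not decrease when the interval $[x,y]$ is enlarged. To see the meaning of $g_\mu$, suppose that the ones are spread evenly with density $(1+\mu)/2$ in the left half of $w$ and with density $(1-\mu)/2$ in the right half. Then the more frequent letter occurs about $2g_\mu(x,y)$ times in $[x,y]$, and these occurrences form a $w$-rainbow of size about $g_\mu(x,y)$. We look for words in which no interval contains a substantially larger one.

We call $\mu\in[0,1)$ \emph{admissible} if, for every $\varepsilon>0$, there are arbitrarily large $h$ and words $w\colon Z_h\to\{0,1\}$ such that
\begin{equation}
\label{eq:lean}
\text{for all $x<y$ in $Z_h$, every $w$-rainbow in $[x,y]$ has size at most $g_\mu(x,y)+\varepsilon h$.}
\end{equation}

A word defines a coloring without blue triangles: color an edge blue when its ends carry different letters. Such a coloring cannot beat Rohatgi's bound, since one of the two letters forms a red clique on at least half of the vertices. We therefore recolor. All sufficiently long edges become blue, and the resulting blue triangles are destroyed by making some edges near the two ends of the word red. When~\eqref{eq:lean} holds, there is enough room for the new red edges.

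\begin{proposition}
\label{prop:recolor}
If $\mu\in[0,1)$ is admissible, then $c\ge5-\mu$.
\end{proposition}

The lower bound in Theorem~\ref{thm:main} then follows from the next result.

\begin{thm}
\label{thm:words}
Every rational number $\mu$ with $\sqrt2/4<\mu<1$ is admissible.
\end{thm}

The construction builds on known ideas about common subsequences. Bukh and Zhou~\cite{bz} and Bukh and Ma~\cite{bm} used the fact that words oscillating at very different frequencies have no long common subsequence. Bukh, Guruswami, and H{\aa}stad~\cite{bgh} obtained better deletion codes by sprinkling the runs of such words with the opposite letter at a much finer scale, and our Lemma~\ref{lem:blocks} is a weighted form of their estimate. Cs\'oka, Bl\'azsik, Kir\'aly, and Lenger~\cite{cbkl} used a similar device for the necklace folding problem, and Kucheriya, Petr, and Yan~\cite{kpy} generalized their construction to study cyclic Ramsey numbers of nested matchings.

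Here we have to match the trivial lower bound in all intervals at once. The difficult intervals are those that are nearly symmetric about the origin, where the more frequent letter changes. We handle them by letting the left half of the word split into zeros and ones gradually, over many scales.

\subsection{Open problems}
\label{subsec:open}

The main question is the value of $c$. The following would be a natural next step.

\begin{problem}
\label{prob:five}
Is it true that $r_<(NM^<_n,K^<_3)\le(5+o(1))n$?
\end{problem}

Our upper bound uses only the number of blue edges and the independence number of the blue graph. Since the theorem from~\cite{lpr} is tight, these two parameters alone cannot give a constant below $26/5$.

On the other side, $5$ is the value that Proposition~\ref{prop:recolor} would give for $\mu=0$. However, $0$ is not admissible. Mulzer and Valtr~\cite{mv} proved that, for some absolute $\eta>0$, every long circular binary word of length $N$ has a palindromic subsequence of length at least $(1/2+\eta)N$. Apart from its middle letter, such a subsequence splits into two $w$-rainbows lying in disjoint intervals, which contradicts~\eqref{eq:lean} for $\mu=0$ and small $\varepsilon$.

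\begin{problem}
What is the infimum of the admissible numbers? Is it smaller than $\sqrt2/4$?
\end{problem}

\section{Nested matchings versus triangles}

In this section, we prove Propositions~\ref{prop:limit} and~\ref{prop:recolor}, and we derive Theorem~\ref{thm:main} and Corollary~\ref{cor:queue} from Theorem~\ref{thm:words}. For a real number $k\ge0$, a red-blue coloring of the edges of $K^<_N$ is \emph{$k$-avoiding} if it has no blue triangle and no red rainbow of size greater than $k$. Thus $r_n-1$ is the largest $N$ for which $K^<_N$ has an $(n-1)$-avoiding coloring.

\subsection{Proof of Proposition~\ref{prop:limit}}

We show that $r_n/n$ converges to the supremum of the numbers $(r_n-1)/(n-1/2)$. We start with an auxiliary result.

\begin{lemma}
\label{lem:blowup}
Let $k\ge0$ and $t\ge1$ be integers. If $K^<_N$ has a $k$-avoiding coloring, then $K^<_{tN}$ has a $t(k+1/2)$-avoiding coloring.
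\end{lemma}

\begin{proof}
Replace each vertex by an interval of $t$ vertices. Color the edges inside the intervals red, and let every other edge inherit its color. This creates no blue triangle.

Consider a red rainbow. Its edges with both ends in one interval all lie in the same interval, so there are at most $t/2$ of them. Let $e_1,\dots,e_s$ be its other edges, listed from the outermost one. An interval cannot contain $t+1$ left ends, so the left ends of $e_i$ and $e_{i+t}$ lie in different intervals. The same holds for the right ends. Hence $e_1,e_{t+1},e_{2t+1},\dots$ correspond to a red rainbow of size $\lceil s/t\rceil$ in the original coloring, and $s\le tk$.
\end{proof}

Let $\sigma=\sup_n(r_n-1)/(n-1/2)$, which is finite as $r_n\le6n$~\cite{rohatgi}. Clearly, $\limsup r_n/n\le\sigma$. For fixed $m$ and large $n$, we apply Lemma~\ref{lem:blowup} with $k=m-1$, $N=r_m-1$, and $t=\lfloor(n-1)/(m-1/2)\rfloor$, and we obtain $r_n>t(r_m-1)$. Therefore $\liminf r_n/n\ge(r_m-1)/(m-1/2)$ for every $m$, which finishes the proof.

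\subsection{Proof of Proposition~\ref{prop:recolor}}

Here, we show that $c\ge5-\mu$ for every admissible $\mu$. Let $w\colon Z_h\to\{0,1\}$ satisfy~\eqref{eq:lean}, write $g=g_\mu$, and set
\[k=\frac{2h}{5-\mu},\qquad\text{so that}\qquad h-k=\frac{(3-\mu)k}{2}.\]
For $x<y$ in $Z_h$, we call the edge $\{x,y\}$
\begin{itemize}
\item \emph{long} if $g(x,y)>k$, and
\item \emph{short} if $g(x,y)\le k-\min\{h+x,h-y\}$.
\end{itemize}
No edge is both long and short. We color the long edges blue and the short edges red. Every other edge $\{x,y\}$ is red if $w(x)=w(y)$ and blue otherwise.

First, we bound the size of a red rainbow $\{x_1,y_1\},\dots,\{x_t,y_t\}$, where $x_1<\dots<x_t<y_t<\dots<y_1$. None of its edges is long. If none of them is short, then they form a $w$-rainbow, and~\eqref{eq:lean} gives $t\le g(x_1,y_1)+\varepsilon h\le k+\varepsilon h$. Otherwise, let $s$ be the largest index for which $\{x_s,y_s\}$ is short. The edges with larger indices form a $w$-rainbow in $[x_s,y_s]$. Since $h+x_s$ and $h-y_s$ are both at least $s-1/2$, we get
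\[t-s\le g(x_s,y_s)+\varepsilon h\le k-s+\tfrac12+\varepsilon h.\]
In both cases, $t\le k+\varepsilon h+1/2$.

Next, suppose for contradiction that vertices $x<z<y$ form a blue triangle. Two of them carry the same letter, so the edge between them is long. By the monotonicity of $g$, the edge $\{x,y\}$ is long as well. Moreover, neither $\{x,z\}$ nor $\{z,y\}$ is short. Hence
\begin{equation}
\label{eq:triangle}
g(x,y)>k,\qquad g(x,z)>k-(h+x),\qquad g(z,y)>k-(h-y).
\end{equation}
The system~\eqref{eq:triangle} is invariant under $(x,z,y)\mapsto(-y,-z,-x)$, so we may assume $z>0$. Then $g(z,y)=(1+\mu)(y-z)/4$, and the third inequality becomes
\begin{equation}
\label{eq:right}
(3-\mu)y+(1+\mu)z<2(3-\mu)k.
\end{equation}
In particular, $y<2k$. If $x\ge-y$, then $g(x,y)\le g(-y,y)=y/2<k$, which is false. Thus $x=-u$ for some $u>y$, and
\[4g(x,y)=(1+\mu)u+(1-\mu)y,\qquad 4g(x,z)=(1+\mu)u+(1-\mu)z.\]
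The second inequality in~\eqref{eq:triangle} now reads
\begin{equation}
\label{eq:left}
(3-\mu)u-(1-\mu)z<2(3-\mu)k.
\end{equation}
We multiply~\eqref{eq:right} by $1-\mu$ and~\eqref{eq:left} by $1+\mu$ and add the results. The terms with $z$ cancel, and after dividing by $3-\mu$ we obtain $4g(x,y)<4k$. This contradicts the first inequality in~\eqref{eq:triangle}.

We have found a $(k+\varepsilon h+1/2)$-avoiding coloring on $2h$ vertices. Proposition~\ref{prop:limit}, applied with $n=\lfloor k+\varepsilon h+1/2\rfloor+1$, gives
\[c\ge\frac{2h}{k+\varepsilon h+1}.\]
Letting $h\to\infty$ and then $\varepsilon\to0$, we conclude that $c\ge5-\mu$.

\subsection{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:queue}}

The bound $c\ge5-\sqrt2/4$ follows from Proposition~\ref{prop:recolor} and Theorem~\ref{thm:words} by letting $\mu$ decrease to $\sqrt2/4$. For the upper bound, we need two known results.

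\begin{lemma}[\cite{dw}; see also~\cite{bp}]
\label{lem:edges}
An ordered graph on $N\ge2n$ vertices with no copy of $NM^<_n$ has at most $(n-1)(2N-2n+1)$ edges.
\end{lemma}

\begin{thm}[\cite{lpr}]
\label{thm:lpr}
Let $N$ and $s$ be positive integers with $3N/8\le s\le2N/5$. The maximum number of edges in a triangle-free graph on $N$ vertices with independence number at most $s$ is $3N^2-15Ns+20s^2$.
\end{thm}

Suppose that $c>26/5$ and fix $\gamma$ with $26/5<\gamma<\min\{c,16/3\}$. For every large $n$, there is an $(n-1)$-avoiding coloring on $N=\lfloor\gamma n\rfloor$ vertices, and $5n\le N\le16n/3$. The blue graph has no independent set of size $2n$, since a red $K^<_{2n}$ contains $NM^<_n$. Applying Lemma~\ref{lem:edges} to the red edges and Theorem~\ref{thm:lpr} with $s=2n$ to the blue edges, we get
\[\binom N2\le(n-1)(2N-2n+1)+3N^2-30Nn+80n^2.\]
After dividing by $n^2$ and letting $n\to\infty$, this becomes $\gamma^2/2\le3\gamma^2-28\gamma+78$, that is, $(5\gamma-26)(\gamma-6)\ge0$. This contradicts the choice of $\gamma$, so $c\le26/5$. Finally, Proposition~\ref{prop:limit} gives $r_n\le c(n-1/2)+1\le(26n-8)/5$ for every $n$, and Theorem~\ref{thm:main} follows.

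\begin{proof}[Proof of Corollary~\ref{cor:queue}]
As in~\cite{bp}, the red graph of a $k$-avoiding coloring on $r_{k+1}-1$ vertices is a $k$-queue graph with independence number at most $2$. Thus $\chi_k\ge(r_{k+1}-1)/2$.

For the second claim, place $\lfloor s/2\rfloor$ copies of an $(n-1)$-avoiding coloring on $r_n-1$ vertices one after another. If $s$ is odd, append a red clique on $2n-1$ vertices. Color all edges between different parts blue. Every red rainbow lies in a single part, and every blue clique has at most $s$ vertices. Both claims now follow from Theorem~\ref{thm:main}.
\end{proof}

\section{Palindromic subsequences of binary words}

This section is devoted to the proof of Theorem~\ref{thm:words}. We fix a rational $\mu$ with $\sqrt2/4<\mu<1$ and set $\delta=(1-\mu)/2$. Then
\begin{equation}
\label{eq:delta}
0<\delta<\frac13\qquad\text{and}\qquad(1-\delta)^2+\delta^2=\frac{1+\mu^2}{2}>\frac9{16}.
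\end{equation}
The word will be a concatenation of blocks. We first estimate rainbows between two blocks, then we construct the word, and finally we add up the estimates along an arbitrary rainbow.

\subsection{Rainbows between two blocks}

Let $M\ge2$ and $D$ be positive integers and let $B=M^D$. A \emph{block} is an interval of $B$ consecutive positions of a word $w$. For $0\le d\le D$, we cut a block into $M^d$ intervals with $s_d=B/M^d$ positions each, and we call them its \emph{$d$-cells} or its cells of \emph{depth} $d$. We write $|I|$ for the number of positions in an interval $I$. The \emph{density} of $I$ is the fraction of its positions that carry the letter $1$. A rainbow is \emph{between} two disjoint intervals if each of its edges has one end in each of them.

For $a,b,p\in[0,1]$, we define
\[\varphi(a,p)=\begin{cases}1-p/a&\text{if }p<a,\\0&\text{otherwise,}\end{cases}
\qquad\quad Q(a,b,p)=b\,\varphi(a,p)+(1-b)\,\varphi(1-a,p).\]
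Observe that $\varphi(a,p)\in[0,1]$ and $(1-\varphi(a,p))\,a\le p$. In the following lemma, the block $X$ may lie on either side of the block $Y$.

\begin{lemma}
\label{lem:blocks}
Let $X$ and $Y$ be disjoint blocks, let $1\le d_1<d_2\le d_3<D$ be integers, and let $b,p,q\in[0,1]$. Assume the following.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every $d_2$-cell of $Y$ has density $b$, and $w$ is constant on every $d_3$-cell of $Y$.
\item For every $d_1$-cell $C$ of $X$, all $(d_3+1)$-cells in $C$ have the same density $a_C$, and there is a number $p_C\in[0,1]$ with $Q(a_C,b,p_C)\le q$.
\item In every $1$-cell of $X$, the average of $p_C$ over its $d_1$-cells $C$ is at most $p$.
\end{enumerate}
Then every $w$-rainbow between intervals $I\subseteq X$ and $J\subseteq Y$ has size at most $p|I|+q|J|+12B/M$.
\end{lemma}

\begin{proof}
Let $R$ be such a rainbow. For a $d_1$-cell $C$ of $X$, let $R_C$ be the set of edges of $R$ with an end in $C$, and let $J_C\subseteq J$ be the smallest interval that contains the other ends of these edges. For a $d_3$-cell $E$ of $Y$, let $R_{C,E}$ be the set of edges of $R_C$ with an end in $E$, and let $I_{C,E}\subseteq I\cap C$ be the smallest interval that contains their other ends. Since $R$ matches its ends in $X$ to its ends in $Y$ monotonically, the intervals $J_C$ are pairwise disjoint, and so are the intervals $I_{C,E}$.

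Suppose that $E$ consists of ones. By~(ii), and since at most two $(d_3+1)$-cells meet $I_{C,E}$ without lying in it, $I_{C,E}$ contains at most $a_C|I_{C,E}|+2s_{d_3+1}$ ones. Hence
\[|R_{C,E}|\le|J_C\cap E|\qquad\text{and}\qquad|R_{C,E}|\le a_C|I_{C,E}|+2s_{d_3+1}.\]
Averaging these two bounds with weights $\varphi(a_C,p_C)$ and $1-\varphi(a_C,p_C)$ gives
\[|R_{C,E}|\le p_C|I_{C,E}|+\varphi(a_C,p_C)\,|J_C\cap E|+2s_{d_3+1}.\]
If $E$ consists of zeros, the same holds with $1-a_C$ in place of $a_C$.

We sum over the cells $E$ that meet $J_C$, of which there are at most $|J_C|/s_{d_3}+2$. By~(i), the interval $J_C$ contains at most $b|J_C|+2s_{d_2}$ ones and at most $(1-b)|J_C|+2s_{d_2}$ zeros. Therefore
\begin{align*}
|R_C|&\le p_C|I\cap C|+Q(a_C,b,p_C)\,|J_C|+4s_{d_2}+\frac{2|J_C|}{M}+4s_{d_3+1}\\
&\le p_C|I\cap C|+\Bigl(q+\frac2M\Bigr)|J_C|+8s_{d_2}.
\end{align*}
It remains to sum over the $M^{d_1}$ cells $C$. We have $\sum_C|J_C|\le|J|\le B$ and $M^{d_1}s_{d_2}\le B/M$. At most two $1$-cells meet $I$ without lying in it, so~(iii) gives $\sum_Cp_C|I\cap C|\le p|I|+2B/M$. The lemma follows.
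\end{proof}

For a block $X$ of density $1-\delta$ and a block $Y$ of density $\delta$, we want to apply Lemma~\ref{lem:blocks} with $p+q=1/2$ for a whole range of values of $q$. The next lemma provides suitable densities $a_C$. Its proof is the only place where the constant $\sqrt2/4$ is needed.

\begin{lemma}
\label{lem:phases}
For every rational $q\in[\delta/2,(1-\delta)/2]$, there are rational numbers $a^-(q)\le a^+(q)$ and an affine function $P_q\colon\mathbb R\to\mathbb R$ with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $q\le q'$, then $[a^-(q),a^+(q)]\subseteq[a^-(q'),a^+(q')]$. This interval is $\{1-\delta\}$ for $q=\delta/2$ and it is $[0,1]$ for $q=(1-\delta)/2$.
\item For $a\in\{a^-(q),a^+(q)\}$, we have $P_q(a)\in[0,1]$ and $Q(a,\delta,P_q(a))\le q$.
\item We have $P_q(1-\delta)+q\le1/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $q^*=\delta(1-2\delta)/(1-\delta)$. By~\eqref{eq:delta}, we have $\delta/2<q^*<\delta<(1-\delta)/2$. We distinguish three cases and write $a^\pm=a^\pm(q)$.

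If $q\le q^*$, we set $a^-=a^+=1-\delta$, and we let $P_q$ be the constant $p=(1-\delta)(1-q/\delta)$. Then $\delta\le p\le(1-\delta)/2$, so $Q(1-\delta,\delta,p)=\delta(1-p/(1-\delta))=q$. Since $q\ge\delta/2$, we also have
\[p+q=1-\delta-\frac{q(1-2\delta)}{\delta}\le\frac12.\]

If $q^*<q<\delta$, we set
\[a^+=\frac{\delta}{2\delta-q},\qquad a^-=1-\frac{1-\delta}{2-2\delta-q},\qquad P_q(a)=1-\frac{\delta+(1-2\delta)a}{1-q}.\]
Here $a^+$ increases with $q$ and lies in $(1-\delta,1)$, while $a^-$ decreases with $q$ and lies in $(0,1/2)$. The definitions of $a^+$ and $a^-$ can be rewritten as
\[a^+(1-q)=\delta+(1-2\delta)a^+\qquad\text{and}\qquad(1-a^-)(1-q)=\delta+(1-2\delta)a^-.\]
Thus $P_q(a^+)=1-a^+$ and $P_q(a^-)=a^-$, and~(b) follows from
\[Q(a^+,\delta,1-a^+)=\delta\Bigl(2-\frac1{a^+}\Bigr)=q,\qquad Q(a^-,\delta,a^-)=(1-\delta)\Bigl(2-\frac1{1-a^-}\Bigr)=q.\]
For~(c), let $\beta=(1-\delta)^2+\delta^2$. By the AM--GM inequality and~\eqref{eq:delta},
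\[P_q(1-\delta)+q=2-(1-q)-\frac{\beta}{1-q}\le2-2\sqrt\beta<\frac12.\]

If $q\ge\delta$, we set $a^-=0$, $a^+=1$, and $P_q(a)=(1-a)(1-q/(1-\delta))$. Then $Q(1,\delta,P_q(1))=\delta\le q$ and $Q(0,\delta,P_q(0))=q$. Since $q\le(1-\delta)/2$, we have
\[P_q(1-\delta)+q=\delta+\frac{q(1-2\delta)}{1-\delta}\le\frac12.\]

Property~(a) is immediate from the three definitions.
\end{proof}

\subsection{The construction of the word}

Let $m$ be a positive integer and set $T=m^2$ and $D=4(T+2m)+1$. For an integer $\tau$, we define
\[q_\tau=\frac14\Bigl(1+\mu\cdot\max\bigl\{-1,\min\{1,\tau/m\}\bigr\}\Bigr)\qquad\text{and}\qquad a^\pm_\tau=a^\pm(q_\tau).\]
For $\tau\le-m$, we have $q_\tau=\delta/2$ and $a^-_\tau=a^+_\tau=1-\delta$. For $\tau\ge m$, we have $q_\tau=(1-\delta)/2$, $a^-_\tau=0$, and $a^+_\tau=1$.

The integer $M\ge\max\{m,2\}$ will be chosen below. Let $B=M^D$ and $h=TB$. We cut $Z_h$ into the \emph{left blocks} $U_i$ and the \emph{right blocks} $V_i$, where
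\[U_i=Z_h\cap[-iB,-(i-1)B]\qquad\text{and}\qquad V_i=Z_h\cap[(i-1)B,iB]\qquad\text{for }i=1,\dots,T.\]

We assign a value to every cell, in the order of increasing depth. Each left block gets the value $1-\delta$ and each right block gets the value $\delta$. A $d$-cell inherits the value of the $(d-1)$-cell that contains it, unless its block splits at depth $d$. When a block \emph{splits at depth $d$ into $a^-$ and $a^+$}, we proceed as follows in each of its $(d-1)$-cells. We write the value of this cell as $\theta a^++(1-\theta)a^-$ with rational $\theta\in[0,1]$, we give the value $a^+$ to the first $\theta M$ of its $d$-cells, and we give the value $a^-$ to the remaining ones. The splits are the following.
\begin{itemize}
\item The right block $V_j$ splits only at depth $4(j+m)$, into $0$ and $1$.
\item The left block $U_i$ splits at depth $4(i+\tau+m)-2$ into $a^-_\tau$ and $a^+_\tau$, for each $\tau=-m+1,\dots,m$.
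\end{itemize}
The required numbers $\theta$ exist by Lemma~\ref{lem:phases}(a). There are finitely many of them and they do not depend on $M$, so we can choose $M$ to be a common multiple of their denominators.

The last split of every block is into $0$ and $1$, and it occurs at a depth smaller than $D$. Thus the $D$-cells, which are single positions, have values in $\{0,1\}$. These values are the letters of our word $w$. Since the splits preserve averages, the density of every cell equals its value. Note that the first split of $U_i$ is at depth $4i+2$ and its last split is at depth $4(i+2m)-2$.

\begin{lemma}
\label{lem:pairs}
Let $R$ be a $w$-rainbow between intervals $I$ and $J$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $I\subseteq U_i$ and $J\subseteq V_j$, then $|R|\le(1/2-q_{j-i})|I|+q_{j-i}|J|+12B/M$.
\item If $I$ and $J$ lie in two left blocks or in two right blocks, and the indices of these blocks differ by at least $2m$, then $|R|\le\frac{1+\mu}{4}(|I|+|J|)+12B/M$.
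\end{enumerate}
\end{lemma}

\begin{proof}
For~(a), we apply Lemma~\ref{lem:blocks} with $X=U_i$, $Y=V_j$, $b=\delta$, $q=q_{j-i}$, $p=1/2-q$, and
\[d_3=4(j+m),\qquad d_2=d_3-1,\qquad d_1=d_3-2.\]
Condition~(i) holds by the definition of $V_j$. Every $d_1$-cell $C$ of $U_i$ has density $a_C\in\{a^-_{j-i},a^+_{j-i}\}$. Indeed, if $-m<j-i\le m$, then $U_i$ splits into these two values at depth $d_1$. If $j-i\le-m$, then $d_1$ precedes the first split of $U_i$, and if $j-i>m$, then $d_1$ follows the last one. All splits of $U_i$ are at depths congruent to $2$ modulo $4$, so there is none at depths $d_1+1,\dots,d_3+1$. By Lemma~\ref{lem:phases}(b), condition~(ii) holds with $p_C=P_q(a_C)$. Every $1$-cell of $U_i$ has density $1-\delta$ and $P_q$ is affine, so the average in~(iii) is $P_q(1-\delta)$. This is at most $p$ by Lemma~\ref{lem:phases}(c).

For~(b), let $X$ be the block with the larger index, let $Y$ be the other block, and let $b\in\{\delta,1-\delta\}$ be their common density. We take $d_1=1$ and $d_2=2$, and we let $d_3$ be the depth of the last split of $Y$. The first split of $X$ is at a depth greater than $d_3+1$, so $a_C=b$ for every $C$. We set $p_C=p=q=(1-\delta)/2=(1+\mu)/4$. Since $p\ge\delta$, we have $Q(b,b,p)=(1-\delta)/2=q$, and Lemma~\ref{lem:blocks} applies.
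\end{proof}

\subsection{Proof of Theorem~\ref{thm:words}}

We show that the word $w$ satisfies~\eqref{eq:lean} with $\varepsilon=32/m$. Since $m$ is arbitrary and $h\ge m$, this proves that $\mu$ is admissible.

We use a smoothed version of $g_\mu$. For real $x\le y$, let
\[\Gamma(x,y)=\frac{y-x}{4}+\frac\mu4\,\psi(|y|-|x|),\qquad\text{where}\qquad
\psi(t)=\begin{cases}\dfrac{t^2+m^2B^2}{2mB}&\text{if }|t|\le mB,\\[2mm]|t|&\text{otherwise.}\end{cases}\]
We have $\psi'(t)=\max\{-1,\min\{1,t/(mB)\}\}$ and $|t|\le\psi(t)\le|t|+mB/2$. Hence $\Gamma(x,y)$ does not decrease when $[x,y]$ is enlarged, and
\begin{equation}
\label{eq:smooth}
0\le\Gamma(x,y)\le g_\mu(x,y)+mB.
\end{equation}

Let $R$ be a $w$-rainbow in $[x,y]$. The lengths of its edges are distinct positive integers, so at most $3mB$ of its edges have length less than $(2m+1)B$. We discard these edges. If a remaining edge has both ends on the same side of the origin, then the indices of the blocks that contain its ends differ by at least $2m$.

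We partition the remaining edges into \emph{groups} according to the pair of blocks that contain their ends. Each group consists of consecutive edges of $R$. When we pass from a group to the next one inside it, the two blocks get strictly closer, so there are at most $2T$ groups.

Consider a group $S$ with outermost edge $\{x_1,y_1\}$ and innermost edge $\{x_2,y_2\}$, where $x_1\le x_2<y_2\le y_1$. Then $S$ is a $w$-rainbow between intervals $I$ and $J$ with $|I|=x_2-x_1+1$ and $|J|=y_1-y_2+1$. We claim that
\begin{equation}
\label{eq:group}
|S|\le\Gamma(x_1,y_1)-\Gamma(x_2,y_2)+\frac{14B}{m}.
\end{equation}

Suppose first that $I$ and $J$ lie on the same side of the origin. Both edges have length greater than $mB$, so $\Gamma(x_\ell,y_\ell)=\frac{1+\mu}{4}(y_\ell-x_\ell)$ for $\ell=1,2$. By Lemma~\ref{lem:pairs}(b),
\[|S|\le\Gamma(x_1,y_1)-\Gamma(x_2,y_2)+1+\frac{12B}{M}.\]

Now suppose that $I\subseteq U_i$ and $J\subseteq V_j$. For $(\xi,\zeta)\in[x_1,x_2]\times[y_2,y_1]$, the number $|\zeta|-|\xi|=\zeta+\xi$ differs from $(j-i)B$ by at most $B$. Consequently, on this rectangle,
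\[\frac{\partial\Gamma}{\partial\zeta}=\frac{1+\mu\psi'(\zeta+\xi)}{4}\ge q_{j-i}-\frac1{4m},\qquad
-\frac{\partial\Gamma}{\partial\xi}=\frac{1-\mu\psi'(\zeta+\xi)}{4}\ge\frac12-q_{j-i}-\frac1{4m}.\]
Both sides of the rectangle are shorter than $B$. Integrating and using Lemma~\ref{lem:pairs}(a), we get
\[|S|\le\Gamma(x_1,y_1)-\Gamma(x_2,y_2)+\frac12+\frac{B}{2m}+\frac{12B}{M}.\]
Since $m\le M\le B$, the claim~\eqref{eq:group} follows in both cases.

Finally, we sum~\eqref{eq:group} over all groups. The outermost edge of each group is nested inside the innermost edge of the preceding group. As $\Gamma$ is monotone and nonnegative, the differences in~\eqref{eq:group} add up to at most $\Gamma(x,y)$. Including the discarded edges, and using~\eqref{eq:smooth} together with $mB=TB/m=h/m$, we obtain
\[|R|\le\Gamma(x,y)+2T\cdot\frac{14B}{m}+3mB\le g_\mu(x,y)+\frac{32h}{m}.\]
This finishes the proof of Theorem~\ref{thm:words}.

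\begin{thebibliography}{99}

\bibitem{survey}
M.~Balko.
\newblock A survey on ordered Ramsey numbers.
\newblock arXiv:2502.02155, 2025.

\bibitem{bckk}
M.~Balko, J.~Cibulka, K.~Kr\'al, and J.~Kyn\v{c}l.
\newblock Ramsey numbers of ordered graphs.
\newblock {\em Electron. J. Combin.}, 27(1):Paper 1.16, 2020.

\bibitem{bp}
M.~Balko and M.~Poljak.
\newblock On off-diagonal ordered Ramsey numbers of nested matchings.
\newblock {\em Discrete Math.}, 346(2):Paper 113223, 2023. arXiv:2201.07637.

\bibitem{bgh}
B.~Bukh, V.~Guruswami, and J.~H{\aa}stad.
\newblock An improved bound on the fraction of correctable deletions.
\newblock {\em IEEE Trans. Inform. Theory}, 63(1):93--103, 2017.

\bibitem{bm}
B.~Bukh and J.~Ma.
\newblock Longest common subsequences in sets of words.
\newblock {\em SIAM J. Discrete Math.}, 28(4):2042--2049, 2014.

\bibitem{bz}
B.~Bukh and L.~Zhou.
\newblock Twins in words and long common subsequences in permutations.
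\newblock {\em Israel J. Math.}, 213:183--209, 2016.

\bibitem{cfls}
D.~Conlon, J.~Fox, C.~Lee, and B.~Sudakov.
\newblock Ordered Ramsey numbers.
\newblock {\em J. Combin. Theory Ser. B}, 122:353--383, 2017.

\bibitem{cbkl}
E.~Cs\'oka, Z.~L. Bl\'azsik, Z.~Kir\'aly, and D.~Lenger.
\newblock Upper bounds for the necklace folding problems.
\newblock {\em J. Combin. Theory Ser. B}, 157:123--143, 2022.

\bibitem{dw}
V.~Dujmovi\'c and D.~R. Wood.
\newblock On linear layouts of graphs.
\newblock {\em Discrete Math. Theor. Comput. Sci.}, 6:339--358, 2004.

\bibitem{hr}
L.~S. Heath and A.~L. Rosenberg.
\newblock Laying out graphs using queues.
\newblock {\em SIAM J. Comput.}, 21(5):927--958, 1992.

\bibitem{kpy}
G.~Kucheriya, J.~Petr, and J.~Yan.
\newblock New results on cyclic and ordered Ramsey numbers.
\newblock arXiv:2611.08375, 2026.

\bibitem{lpr}
T.~{\L}uczak, J.~Polcyn, and C.~Reiher.
\newblock On the Ramsey--Tur\'an density of triangles.
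\newblock {\em Combinatorica}, 42:115--136, 2022. arXiv:2001.11474.

\bibitem{mv}
W.~Mulzer and P.~Valtr.
\newblock Long alternating paths exist.
\newblock arXiv:2003.13291, 2020.

\bibitem{rohatgi}
D.~Rohatgi.
\newblock Off-diagonal ordered Ramsey numbers of matchings.
\newblock {\em Electron. J. Combin.}, 26(2):Paper 2.21, 2019.

\end{thebibliography}

\end{document}
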